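\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\rth}{\mathbb R^3}
\newcommand{\B}{\mathbb B}
\newcommand{\oB}{\overline{\mathbb B}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ve}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Limit laminations of $H$-surfaces with small necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the limits of compact surfaces of bounded genus embedded in $\rth$ whose constant mean curvatures tend to zero and whose boundaries diverge. This removes the injectivity radius hypothesis from the limit lamination theorems of Meeks and Tinaglia. Two conclusions of the minimal theory of Colding and Minicozzi, the flatness of singular limits and the no-mixing theorem, turn out to be false for nonzero mean curvature. In genus $k$ their failure is confined to at most $k+1$ necks, and this bound is attained.
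\end{abstract}

\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary 49Q05, 53C42.

\noindent{\it Key words and phrases:} Constant mean curvature, minimal lamination, parking garage structure, catenoidal neck, no-mixing theorem.

\section{Introduction}

This paper concerns sequences of compact surfaces of bounded genus, embedded in $\rth$ with constant mean curvature, whose boundaries diverge. Colding and Minicozzi~\cite{CM4,CM5} analyzed such sequences in the minimal case. Meeks and Tinaglia~\cite{MT} treated nonzero mean curvature when the injectivity radii are locally bounded away from zero, so that no neck can pinch off. If the curvature blows up, their hypothesis forces the mean curvatures to tend to zero, and the limit is a foliation by planes with one or two singular lines. We keep the condition that the mean curvatures tend to zero, and assume nothing about the injectivity radius.

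An {\em $H$-surface} is an embedded, oriented, possibly disconnected surface of constant mean curvature $H\ge0$. Its genus is the sum of the genera of its components. We write $\B(p,r)$ for the open ball with center $p$ and radius $r$, and $\B(r)=\B(\vec0,r)$.

\begin{definition}
Let $\{M_n\}$ be a sequence of surfaces in $\rth$.
\begin{enumerate}[1.]
\item Its {\em limit set} $Y$ consists of the accumulation points of sequences $x_n\in M_n$.
\item Its {\em singular set} $\cS$ consists of the points in no neighborhood of which the second fundamental forms are uniformly bounded.
\item Its {\em neck set} $\cN\subset\cS$ consists of the points in no neighborhood of which the injectivity radius functions are bounded away from zero.
\item It forms $\mu$ {\em double spiral staircases} around a vertical line if, along each compact segment of the line, $M_n$ meets every thin cylinder about the segment, for large $n$, in exactly $2\mu$ spirals that run its whole length.
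\end{enumerate}
\end{definition}

Our main theorem lists all the possible limits.

\begin{theorem}\label{main}
Let $M_n$ be compact $H_n$-surfaces of genus at most $k$ with $\vec0\in M_n$, $\partial M_n\cap\B(n)=\emptyset$ and $H_n\to0$. After passing to a subsequence and rotating, exactly one of the following holds.
\begin{enumerate}[A.]
\item $Y$ is a connected, nonflat, properly embedded minimal surface of genus $g\le k$, and away from $\cS$ the $M_n$ converge smoothly to it with multiplicity $\mu\in\{1,2\}$. If $\mu=1$, then $\cS=\emptyset$. If $\mu=2$, then $\cS=\cN$ has at most $k+1-2g$ points.
\item $\cS$ is the union of $\cN$ with one or two vertical lines, and away from $\cS$ the $M_n$ converge to the foliation of $\rth$ by horizontal planes. For some $\mu\in\{1,2\}$, the sequence forms $\mu$ double spiral staircases around each line. If there are two lines, the handedness around them is opposite. The set $\cN$ has at most $k+\mu-1$ points.
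\item $Y$ is a union of horizontal planes and $\cS=\cN$. For each plane $P\subset Y$, a subsequence of the $M_n$ contains graphs that converge smoothly to $P$ minus at most $4k+5$ points.
\end{enumerate}
\end{theorem}

In case C the neck set can be any closed set, as disjoint small catenoids at distinct heights show. The next theorem says that the bounds in cases A and B are attained.

\begin{theorem}\label{examples}
For each $k\ge0$ there are sequences as in Theorem~\ref{main}, consisting of connected surfaces of genus $k$ with $H_n>0$, that have $\mu=2$ and exactly $k+1$ neck points, and that realize each of the following:
\begin{enumerate}[1.]
\item case A, with $Y$ a helicoid;
\item case B, with one line, disjoint from $\cN$;
\item case B, with two lines, disjoint from $\cN$.
\end{enumerate}
\end{theorem}

For minimal planar domains, a limit with $\cS\ne\emptyset$ consists of planes, and either $\cN=\emptyset$ or $\cN=\cS$; these are Theorems~0.6 and~0.4 of~\cite{CM5}. Theorem~\ref{examples} with $k=0$ shows that both statements fail for $H$-annuli. The same construction without necks gives disconnected examples in which the second component allowed by Theorems~1.4 and~1.5 of~\cite{MT} does occur.

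Minimal sequences whose neck set is countable were studied by Meeks, P\'erez and Ros~\cite{MPRs}. Necks on closed $H$-surfaces in flat tori, with $H$ bounded away from zero, were studied in~\cite{MTt}. We do not treat the range in which $H_n$ stays away from zero. Nor do we claim that the number $4k+5$, or the bound in case B when $\mu=1$, is optimal.

The proof uses the local theory of~\cite{MT} and the removable singularity and properness theorems of Meeks, P\'erez and Ros. From~\cite{CM5} we take the idea of placing stable surfaces through necks and ordering them by height. The new difficulty is that only the mean convex side of an $H$-surface is a barrier, so a neck need not produce a stable surface. We first prove Theorem~\ref{main} assuming that every unbounded concentration of topology does produce one. We then verify this assumption by applying the theorem to a blow-up in which there is no such concentration.

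\section{Preliminaries.}

Homology has $\mathbb Z_2$ coefficients and $b_1$ is the first Betti number. We write $M(x,r)$ for the component of $M\cap\oB(x,r)$ containing $x$. Two surfaces {\em cross} if they meet transversally somewhere. Minimal surfaces that do not cross coincide near each common interior point.

Let $\{M_n\}$ be as in Theorem~\ref{main}. We replace $M_n$ by its transverse intersection with a ball $\oB(R_n)$, where $R_n\to\infty$ and $H_nR_n\to0$. Each component $M'_n$ of $M_n$ then has nonempty boundary and separates this ball. We denote by $W_n$ the closure of its mean convex side, choosing either side if $H_n=0$. A {\em local sequence} is a sequence of unions of components of $M_n\cap O$, for a fixed open set $O$. All our definitions apply to local sequences.

We use three standard facts.
\begin{enumerate}[(F1)]
\item A compact subdomain of $M_n$ with boundary in a ball lies in that ball, by comparison with spheres. For large $n$ the same is true of a union of balls shrinking to finitely many points $p_i$, because $|x|^2+\sum\log|x-p_i|$ is subharmonic on $M_n$ in any fixed compact set missing the $p_i$. So the first homology of the part of $M_n$ in such balls injects into that of $M_n$.
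\item Cutting a connected surface of genus at most $k$ along $m$ disjoint circles leaves at least $m-k+1$ components. If $C$ is a compact subdomain in the interior of $M_n$ and $c$ components of $M_n-C$ are adjacent to it, then $b_1(C)\le 2k+c$.
\item A local sequence with bounded area has a subsequence converging to a minimal surface properly embedded in $O$. Outside a discrete set it converges smoothly, locally as a finite union of single-valued graphs. Where the multiplicity is one, the convergence is smooth everywhere. See~\cite{Al,CS,Il,Wh}.
\end{enumerate}

\begin{definition}
Let $\cK$ (respectively $\cW$) be the closed set of points $z$ such that, for every ball $B\ni z$, the areas (respectively the first Betti numbers) of the components of $M_n\cap B$ are not uniformly bounded.

Points of $\cW$ are {\em wild}, and points of $\cK-\cW$ are {\em column points}. A convergent sequence $x_n\in M_n$ is {\em wild} if $b_1(M_n(x_n,r_n))\to\infty$ for some $r_n\to0$. A point has {\em finite type} if $b_1(M_n\cap B)$ is bounded for some ball $B$ about it.
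\end{definition}

We pass to subsequences freely. A diagonal argument over a countable base of balls lets us assume that $Y,\cS,\cN,\cK,\cW$ and the set of points of finite type are the same for all further subsequences. We also assume that every smooth limit of disks in a subsequence is a limit of disks in the full sequence. This is possible because the space of embedded disks is second countable. We call these limits {\em limit disks}. Two limit disks never cross.

By (F2) and the monotonicity formula, $\cW\subset\cK\subset\cS$. By the weak chord arc property~\cite{MTc} and the Gauss--Bonnet formula, $z\notin\cN$ if and only if all components of $M_n\cap B$ are disks, for some ball $B\ni z$ and all large $n$. Hence, by (F1), $\cN$ is finite near a point of finite type.

We next state the results of Meeks and Tinaglia that we need. The first is part of Theorem~1.4 of~\cite{MT}; see also~\cite{MTd}. The second is the local picture established at the beginning of Section~4 of~\cite{MT}.

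\begin{theorem}\label{MT1}
Let $\Sigma_n$ be compact $H_n$-surfaces of bounded genus through $\vec0$, without spherical components, with diverging boundaries and empty neck set. Suppose that the curvature and the injectivity radius at $\vec0$ both tend to infinity. After a rotation, a subsequence converges away from the $x_3$-axis to the foliation by horizontal planes. For each $R$ and large $n$, $\Sigma_n\cap\B(R/2)$ lies in one or two disks of $\Sigma_n\cap\B(R)$. Away from the axis, each of these disks consists of two multi-valued graphs spiraling together.
\end{theorem}

\begin{theorem}\label{MT2}
If $p\in\cS-\cN$, then there is a minimal disk $D(p)\subset\oB(p,s)$ through $p$, with boundary in $\partial\B(p,s)$, that is a graph with gradient at most one over its tangent plane at $p$. It meets $\cS$ only at $p$, and $D(p)-\{p\}$ is a limit of $3$-valued graphs in a subsequence of the $M_n$. The radius $s$ depends only on a lower bound for the injectivity radius near $p$.
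\end{theorem}

Rescaling about $p\in\cS-\cN$ and applying Theorem~\ref{MT1} and monotonicity shows that $\cS-\cN\subset\cK$.

Finally, we collect some results of Meeks, P\'erez and Ros. Item~4 includes the finite topology case, due to Colding and Minicozzi~\cite{CY}.

\begin{theorem}\label{MPR}\mbox{}
\begin{enumerate}[1.]
\item {\rm\cite[Theorem 1.1]{MPRr}} A minimal lamination of a ball punctured at $q$ extends across $q$ if $|A|(x)\,|x-q|$ is bounded near $q$.
\item {\rm\cite[Lemma 3.3]{MPRr}} A two-sided stable minimal surface that is complete away from one point of $\rth$ is flat.
\item {\rm\cite{MPRl}} The two-sided cover of a limit leaf of a minimal lamination is stable.
\item {\rm\cite[Theorems 1.3 and 3.3]{MPRc}} A complete, connected, embedded minimal surface of finite genus with compact boundary is proper if and only if it has countably many ends. It then has at most two limit ends.
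\item {\rm\cite[Theorem 1.4(6), for a constant sequence]{MPRs}} Let $L$ be a connected nonflat minimal surface of finite genus, properly embedded in an open slab or halfspace. Let $E$ be a closed countable subset of the boundary planes. If every point of $\rth-E$ is the center of a closed ball that $L$ meets in compact disks, then $\overline L\subset L\cup E$.
\end{enumerate}
\end{theorem}

We also use the curvature estimates for stable surfaces~\cite{Sc}, the flatness of complete two-sided stable surfaces~\cite{FCS}, and the fact that complete two-sided stable surfaces with compact boundary have finite total curvature~\cite{FC}.

\section{Leaves and their end points.}

An {\em end point} of a surface $\Lambda$ is the limit in $\rth$ of a path that diverges in $\Lambda$.

Suppose $x_n\in M_n$ converge to $z\notin\cK$. By (F3), the components through $x_n$ in a small fixed ball subconverge to a minimal surface, whose components we call {\em plaques}. Each plaque is covered by limit disks outside a discrete set, so plaques do not cross. They fit together into disjoint, connected, injectively immersed minimal surfaces with union $Y-\cK$. We call these {\em leaves}. The end points of a leaf lie in $\cK$.

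Covering by finitely many plaques gives two lifting properties for a leaf $\Lambda$.
\begin{itemize}
\item If $x_n\to x\in\Lambda$, then every path in $\Lambda$ from $x$ is a limit of paths in $M_n$ from $x_n$.
\item Along a subsequence, a graph in $M_n$ over a small disk of $\Lambda$ continues as a single-valued graph over any compact disk in the universal cover of $\Lambda$, outside finitely many points. We call such graphs {\em sheets}.
\end{itemize}

The first lemma is a variant of the Baire category argument in~\cite{MPRr}.

\begin{lemma}\label{ext}
Let $\Lambda$ be a connected, injectively immersed minimal surface whose universal cover is stable and which has countably many end points in an open set $O$.
\begin{enumerate}[1.]
\item If $\Lambda$ has an end point in $O$, then it extends smoothly across some end point in $O$.
\item If $O=\rth$ and the two-sided cover of $\Lambda$ is stable, then $\Lambda$ is a plane minus a closed countable set.
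\end{enumerate}
\end{lemma}

\begin{proof}
Consider pairs $(B,V)$, where $B\subset O$ is a ball and $V$ is a component of $\Lambda\cap B$ with an end point in $B$. Suppose that every such $V$ has at least two end points in $B$. Then we can build a binary tree of nested pairs, with radii tending to zero, in which the two successors of a pair have disjoint closed balls. Each branch determines a path that converges in $\rth$ and diverges in $\Lambda$. This gives uncountably many end points, a contradiction.

So some $V$ has exactly one end point $q$ in $B$. Stability gives $|A|\le C/|x-q|$ on $V$ near $q$. The closure of $V$ is therefore a lamination of $B-\{q\}$, and it extends across $q$ by Theorem~\ref{MPR}(1). A path in $V$ converging to $q$ ends up in the leaf through $q$. This proves item~1.

For item~2, let $\widehat\Lambda$ be the union of $\Lambda$ with all embedded minimal disks that lie in $\Lambda$ outside a closed countable set. It is injectively immersed and its end points are end points of $\Lambda$. Its two-sided cover is stable, since closed countable sets have zero capacity. By item~1 it has no end points. So it is complete, and hence a plane.
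\end{proof}

\begin{lemma}\label{count}
Let $\{C_n\}$ be a local sequence in a ball $B$, with $b_1(C_n)$ bounded and with singular set $\cS'$. Let $V\subset B$ be a connected minimal surface that is crossed by no limit disk of $\{C_n\}$. Then only countably many points of $\cS'$ are points or end points of $V$.
\end{lemma}

\begin{proof}
The neck set of $\{C_n\}$ is discrete. Away from it, take a ball $B'$ much smaller than the radius $s$ of Theorem~\ref{MT2}. For distinct $p_1,p_2,p_3\in\cS'\cap B'$, the disks $D(p_i)$ are disjoint and almost parallel near $B'$. So one of them, say $D(p_2)$, separates the other two there.

A component of $V\cap B'$ lies in $D(p_2)$ or is disjoint from it. In either case its closure cannot contain both $p_1$ and $p_3$. Thus its closure contains at most two points of $\cS'\cap B'$. It suffices to consider countably many such balls and components.
\end{proof}

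A leaf is {\em multiple} if three disjoint sequences of sheets converge to some disk in it.

\begin{lemma}\label{stable}
The universal cover of a multiple leaf $\Lambda$ is stable. If all points of $\Lambda$ have finite type, then its two-sided cover is stable.
\end{lemma}

\begin{proof}
Continue the three sheets over a compact disk in the universal cover. Two of them have their mean curvature vectors pointing the same way. Their normalized difference converges, outside finitely many points, to a positive Jacobi field. This proves the first statement.

Near a point of finite type outside $\cK$, all but boundedly many components of $M_n$ are disks of bounded area. These disks have locally bounded curvature, because $\cS-\cN\subset\cK$ for every local sequence. The remaining components yield finitely many plaques. So the leaves form a minimal lamination near $\Lambda$.

If $\Lambda$ is a limit leaf, apply Theorem~\ref{MPR}(3). If not, the part of $M_n$ near a compact domain of $\Lambda$ is a finite covering of that domain outside finitely many points. Being embedded, it is a union of at least three graphs over the two-sided cover, and the first argument applies.
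\end{proof}

\section{Barriers and walls.}

\begin{definition}
An {\em essential cycle at $q$} consists of balls $B_n$ shrinking to $q$, components $M'_n$ of $M_n$, and unions $\gamma_n$ of disjoint circles in a single component of $M'_n\cap\overline B_n$, such that:
\begin{enumerate}[1.]
\item $\gamma_n$ divides $M'_n$ into two parts, each with frontier $\gamma_n$;
\item $\gamma_n$ does not bound a $2$-chain in $W_n\cap\overline B_n$.
\end{enumerate}
The sequence $\{M_n\}$ is {\em admissible} if every wild sequence $x_n$, in any subsequence, can be joined along a further subsequence to an essential cycle by paths in $M_n$ whose diameters tend to zero.
\end{definition}

A sequence with $\cW=\emptyset$ is admissible. In Section~\ref{proof} we prove that every sequence is admissible. {\em Until then we assume that $\{M_n\}$ is admissible.}

The next lemma adapts the argument of~\cite{CM5} that limits the number of necks on a sheet.

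\begin{lemma}\label{barrier}\mbox{}
\begin{enumerate}[1.]
\item Given an essential cycle at $q$, there are a plane $P\ni q$ and, along a subsequence, minimal graphs $G_n\subset W_n$ converging smoothly to $P-\{q\}$. We call them {\em barriers}.
\item There are no essential cycles $\gamma^1_n,\gamma^2_n,\gamma^3_n$ at distinct points $q_1,q_2,q_3$ such that some points $x_n\in M_n$ can be joined to each $\gamma^i_n$ by paths in $M_n$ that stay in a fixed compact subset of $\rth-\{q_j:j\neq i\}$.
\end{enumerate}
By admissibility, both items hold with wild sequences in place of some or all of the essential cycles.
\end{lemma}

\begin{proof}
Let $M^+_n$ be one of the two parts of $M'_n$. The boundary of $W_n$ is a barrier for the Plateau problem~\cite{MY}. So there is a least-area surface $\Gamma_n\subset W_n$ with boundary $\partial M_n^+$, which together with $M_n^+$ bounds a region $U_n\subset W_n$. It is embedded, two-sided and stable.

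Fix $\delta>0$. Some path in $\Gamma_n\cap\oB(q,\delta)$ joins $\gamma_n$ to $\partial\B(q,\delta)$. Otherwise $\gamma_n$ would bound a compact part of $\Gamma_n$, which would lie in $\overline B_n$ by the convex hull property.

By the curvature estimates and Theorem~\ref{MPR}(2), a subsequence of the $\Gamma_n$ converges away from $q$ to a lamination by parallel planes. A sheet of $\Gamma_n$ near a plane missing $q$ is a disk that spans $\oB(q,\delta)$. Hence the sheet through the end of our path converges to a plane $P$ containing $q$.

This sheet closes up around $q$. If it did not, it would spiral. It could never leave a thin neighborhood of $P$, since the sheets near the other planes are closed. It would then make infinitely many turns, although $\Gamma_n$ has finite area. This proves item~1.

In item~2, let $M^{+,i}_n$ be the part determined by $\gamma^i_n$ that does not contain $x_n$. It misses $\gamma_n^j$ for $j\neq i$, so the three parts are disjoint. Choose the minimizing regions $U^i_n$ with least volume. They are disjoint, because replacing two of them by their set differences does not increase the total area. So the surfaces $\Gamma^i_n$ do not cross, and the graphs $G^i_n$ are weakly ordered by height. Say $G_n^2$ is the middle one.

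For small $\delta$, we can join $G^1_n$ to $G^3_n$ outside $\B(q_2,\delta)$ by a bounded path that runs first in $\Gamma^1_n$, then in $M_n'$, and then in $\Gamma^3_n$. This path meets $G_n^2$. By the maximum principle, any of its three pieces that meets $G^2_n$ lies in $G_n^2$. Thus $\gamma^i_n$ meets $G_n^2$ for $i=1$ or $i=3$. But then $\gamma_n^i$ lies in a disk $G_n^2\cap\overline B{}^i_n\subset M'_n$, where it bounds. This is a contradiction.
\end{proof}

The next lemma is a strong maximum principle, in the spirit of~\cite{Wh2}. We prove it with Brownian motion, as in~\cite{Ne}, because we need it for incomplete surfaces.

\begin{lemma}\label{BM}
Let $\Sigma_j$ be surfaces whose mean curvatures tend uniformly to zero, and let $y_j\in\Sigma_j$ converge to a point $y$ of a plane $P$. Assume:
\begin{enumerate}[1.]
\item Brownian motion on $\Sigma_j$ from $y_j$ survives until it leaves $\B(R'_j)$, where $R'_j\to\infty$;
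\item for some point $q$, no path in $\rth-\{q\}$ that is a uniform limit of paths in a subsequence of the $\Sigma_j$ has points on both sides of $P$.
\end{enumerate}
Then every path in $P$ from $y$ is a uniform limit of paths in $\Sigma_j$ from $y_j$.
\end{lemma}

\begin{proof}
Let $P=\{x_3=0\}$. The laws of the Brownian motions in $\rth$ are tight. Any limit is a continuous martingale $X$ with covariation $a_t\,dt$, where $0\le a_t\le I$ and $\operatorname{tr}a_t=2$.

For any such martingale, $\log|X-q|$ is a local submartingale while $X\ne q$. So $X$ is almost surely different from $q$ at all positive times. By the second assumption, $x_3(X)$ does not take both signs. A continuous martingale that starts at zero and has this property vanishes. Hence $a_t$ is the projection onto $P$, and $X$ is Brownian motion in $P$. It follows any given path arbitrarily closely with positive probability.
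\end{proof}

\begin{lemma}\label{regular}
Let $P$ be a plane crossed by no limit disk, let $E\subset P$ be a perfect set, and fix $a\in E$ and $\delta,N>0$. There is $r>0$ with the following property for large $n$. If $C$ is a component of $M_n\cap\B(a,2\delta)$ with $b_1(C)\le N$, then $|A|\le1/r$ on $C\cap\B(a',r)$ for some $a'\in E\cap\B(a,\delta)$.
\end{lemma}

\begin{proof}
Otherwise a sequence of such components would be singular at every point of the uncountable set $E\cap\B(a,\delta)$. This contradicts Lemma~\ref{count}.
\end{proof}

A {\em wall} is a plane that, outside a closed countable subset, is covered by limit disks contained in it. No limit disk crosses a wall, so all walls are parallel.

\begin{lemma}\label{wall}
If $x_n\in M'_n$ is a wild sequence, then the plane $P$ of Lemma~\ref{barrier} is a wall for $\{M'_n\}$. In particular, every wild point lies on a wall.
\end{lemma}

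\begin{proof}
Because of the barriers, Lemma~\ref{BM} applies to $M'_n$, and no limit disk of $\{M'_n\}$ crosses $P$. Suppose that the closed set of points of $P$ not covered by limit disks of $\{M'_n\}$ is uncountable. Let $E$ be a nonempty perfect subset of it.

We claim that every sequence $y_n\in M'_n$ converging to a point $a\in E$ is wild. If not, then for some $\delta$ the components $C_n$ of $M'_n\cap\B(a,2\delta)$ through $y_n$ have bounded $b_1$ along a subsequence. By Lemma~\ref{regular}, they have bounded curvature near some $a'\in E$. By Lemma~\ref{BM}, they contain points converging to $a'$. So a limit disk passes through $a'$, and it lies in $P$. This contradiction proves the claim.

Now choose three points of $E$ other than $\lim x_n$. Join $\lim x_n$ to each of them by a path in $P$ that avoids the other two, and lift these paths by Lemma~\ref{BM}. The result contradicts Lemma~\ref{barrier}(2).
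\end{proof}

\begin{lemma}\label{ends}
Suppose that all column points have finite type. Then a leaf $\Lambda$ that is not contained in a wall has countably many end points.
\end{lemma}

\begin{proof}
By Lemma~\ref{count}, only countably many end points are column points.

Let $B$ run over a countable base of balls. Call a component $V$ of $\Lambda\cap B$ {\em good} if it lies in the limit set of some sequence $C_n$ of components of $M_n\cap B$ with bounded $b_1$. By Lemma~\ref{count}, only countably many end points of a good $V$ are singular for $\{C_n\}$. At any other end point in $B$, the leaf extends as a limit disk. Such a point is not on a wall, so it is a column point. Thus the good components account for countably many end points.

Fix $x\in\Lambda$ and $x_n\in M_n$ converging to $x$. Let $z$ be one of the remaining end points, and let $\sigma$ be a path in $\Lambda$ from $x$ converging to $z$. For every $B\ni z$, the component containing the tail of $\sigma$ is not good. Lifting longer and longer parts of $\sigma$ therefore joins $x_n$ to a wild sequence converging to $z$. The closure of $\sigma$ meets $\cK$ only at $z$. By Lemma~\ref{barrier}(2), there are at most two such points $z$.
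\end{proof}

\section{Nonflat leaves are proper.}

In this section we assume the following property. It is trivially true if all points have finite type, and we prove it in general in Lemma~\ref{star}.
\begin{itemize}
\item[$(*)$] Every column point has finite type, and so does every point of a leaf whose closure contains a column point.
\end{itemize}

\begin{proposition}\label{dich}
If $(*)$ holds, then, after a rotation, one of the following occurs.
\begin{enumerate}[1.]
\item $Y$ is a union of horizontal planes and every limit disk is horizontal.
\item The $M_n$ have locally bounded area and converge with multiplicity at most two to a connected, nonflat, properly embedded minimal surface.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cP\subset Y$ be the closure of the union of the walls. It is a union of parallel planes, which we make horizontal, and no limit disk crosses them. By Lemmas~\ref{ends} and~\ref{ext}(2), every flat leaf lies in a wall.

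Every multiple leaf $\Lambda$ is flat. Suppose not; then $\Lambda$ has countably many end points. If its closure contains a column point, then $(*)$ and Lemmas~\ref{stable} and~\ref{ext}(2) make it flat. Otherwise all its end points lie on walls. It cannot extend smoothly across a point of a wall, so it has no end points, by Lemma~\ref{ext}(1). Then its universal cover is complete and stable, and again $\Lambda$ is flat.

It follows from Theorem~\ref{MT2} and Lemma~\ref{wall} that $\cK-\cP$ consists of neck points of finite type. So it is discrete in $\rth-\cP$. The area of $M_n$ is bounded near each point outside $\cP\cup\cK$, since otherwise the leaf through that point would be multiple. By monotonicity, the area is locally bounded in all of $\rth-\cP$.

If $Y=\cP$, item~1 holds. If not, some component $\Omega$ of $\rth-\cP$ contains a nonflat leaf $L$. This leaf is properly embedded in $\Omega$ and has multiplicity at most two, genus at most $k$ and countably many end points. If $L$ is closed in $\rth$, then item~2 follows from the strong halfspace theorem~\cite{HM}. We assume that $\overline L$ meets $\partial\Omega$ and derive a contradiction.

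\begin{claim}\label{disks}
If $\overline L$ meets a plane $P\subset\partial\Omega$, then every point of $P$ outside a closed countable set has a neighborhood in $P$ that is a smooth limit of disks in $L$.
\end{claim}

\noindent{\it Proof.} Brownian motion on $L$ lives forever. Indeed, at a finite lifetime it would converge to one of the countably many end points, and we saw in Lemma~\ref{BM} that it does not reach a given point. So that lemma applies with $\Sigma_j=L$.

If the claim fails, let $E$ be a nonempty perfect set of points at which it fails. Choose distinct $a_1,a_2,a_3\in E$. As in Lemma~\ref{wall}, there are points $y_j\in L$ and bounded paths in $L$ from $y_j$ to points $y_j^i\to a_i$, each staying a fixed distance from the other two $a_l$. Lift these paths to $M_n$. Fix $i$, $\delta$ and $N$, and let $C_{j,n}$ be the component of $M_n\cap\B(a_i,2\delta)$ in which the $i$-th lift ends.

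Suppose that for infinitely many $j$ we have $b_1(C_{j,n})\le N$ for infinitely many $n$. Apply Lemma~\ref{regular} and pass to subsequences, first in $n$ and then in $j$. We obtain $a'\in E\cap\oB(a_i,\delta)$ and a fixed neighborhood of $a'$ in which these $C_{j,n}$ have uniformly bounded curvature. By Lemma~\ref{BM}, we can join $y^i_j$ inside $L\cap\B(a_i,2\delta)$ to points $w_j\to a'$. Letting $n\to\infty$ gives limit disks centered at $w_j$, of fixed size and bounded curvature. They cannot meet $\partial\Omega$, so they lie in $L$. They subconverge to a neighborhood of $a'$ in $P$, contrary to $a'\in E$.

Hence $b_1(C_{j,n})>N$ for large $j$ and then large $n$. A diagonal sequence contradicts Lemma~\ref{barrier}(2), which proves the claim.
\medskip

Enlarge $\Omega$ by discarding any boundary plane that misses $\overline L$. Let $E\subset\partial\Omega$ now be the closed countable set given by the claim. A path in $L$ or in $\Omega-L$ cannot converge to a point of $\partial\Omega-E$, since it would have to pass through the disks of the claim.

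Let $\gamma$ be a compact $1$-manifold dividing $L$ into $L^+$ and $L^-$. On each side of $L$ in $\Omega$, solve the Plateau problem for the boundaries of a compact exhaustion of $L^+$, and take a limit. We obtain stable surfaces $\Gamma'$ and $\Gamma''$, properly embedded in $\Omega$, with boundary $\gamma$. Their union bounds a closed region that contains $L^+$ and whose interior misses $L^-$.

The end points of $\Gamma'$ and $\Gamma''$ on $\partial\Omega$ lie in $E$. By Lemma~\ref{ext}(1) and the maximum principle, there are none. So each component is complete. Those with boundary have finite total curvature and horizontal graphical ends, and they are closed in $\rth$. Those without boundary are horizontal planes disjoint from $L$, so they stay away from $\partial\Omega$. Hence $\Gamma'\cup\Gamma''$ misses a neighborhood of each plane $P\subset\partial\Omega$. It follows that only one of $L^+$ and $L^-$ accumulates on $P$.

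Consequently there is exactly one end $e_P$ of $L$ all of whose representatives accumulate on $P$. Any end other than these one or two has a representative with compact boundary that is proper in $\rth$. By Theorem~\ref{MPR}(4), $L$ has countably many ends.

\begin{claim}\label{loops}
Each plane $P\subset\partial\Omega$ has at most one point to which a sequence of noncontractible simple closed curves of $L$ can shrink.
\end{claim}

\noindent{\it Proof.} Let such curves $\gamma_j$ shrink to $q\in P$. Since $L$ has finite genus, $\gamma_j$ separates $L$ for large $j$. Make the construction above with $\gamma=\gamma_j$. One of the two components with boundary $\gamma_j$, call it $\Gamma_j$, is noncompact. Otherwise they would enclose $L^+$ or $L^-$ in the convex hull of $\gamma_j$, and $\gamma_j$ would bound a disk.

As in Lemma~\ref{barrier}(1), the $\Gamma_j$ contain graphs converging to a plane punctured at $q$. This plane lies in $\overline\Omega$, so it is $P$. Since $L$ does not cross these graphs, it has no end point in $P-\{q\}$.

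If there were two such points $q$, then $L$ would have no end point in $P$. An end of $\Gamma_j$, capped off by a compact disk, shows that $e_P$ has a representative that does not accumulate on any other boundary plane. This representative is complete and has countably many ends. So it is proper, by Theorem~\ref{MPR}(4), contrary to the definition of $e_P$. This proves the claim.
\medskip

Add the points of Claim~\ref{loops} to $E$. In a small closed ball about a point of $\partial\Omega-E$, the components of $L$ are compact by Claim~\ref{disks}. They are disks by the convex hull property. Theorem~\ref{MPR}(5) now gives $\overline L\subset L\cup E$. This contradicts Claim~\ref{disks} and proves the proposition.
\end{proof}

\section{The geometry of the columns.}

Consider a vertical cylinder on which the surfaces converge smoothly to horizontal sheets, and order the sheets by height. One turn around the cylinder shifts this order by an integer $d$. If $d=0$, the curves of intersection are closed. Otherwise they are $|d|$ spirals running along the cylinder. The shift does not change when the cylinder is moved without meeting the singular set.

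The blow-up argument for verticality in the next proof follows Meeks~\cite{Me}.

\begin{lemma}\label{column}
Let $p$ be a column point of a local sequence with bounded $b_1$, all of whose limit disks are horizontal. Near $p$, the singular set is a vertical segment with $p$ in its interior, and it consists of column points. The shift around it is $\pm2\mu$ with $\mu\in\{1,2\}$. The $2\mu$ spirals are joined in pairs near each point of the segment that is not a neck point.
\end{lemma}

\begin{proof}
In this proof $\cS$ and $\cN$ refer to the local sequence. Suppose first that $p\notin\cN$. The disk $D(p)$ is horizontal, so $p$ is isolated in the intersection of $\cS$ with its horizontal plane. Rescale about $p$ by factors tending slowly to infinity. Theorem~\ref{MT1} applies, with horizontal limit planes. It gives the value of the shift and the pairing of the spirals.

Since the shift is nonzero, every horizontal plane near $p$ meets $\cS$ near $p$. Let $p_j\ne p'_j$ be points of $\cS$ converging to $p$. Rescale about $p_j$ by $|p_j-p'_j|^{-1}$ and take a diagonal sequence. Theorem~\ref{MT1} shows that the direction of $p_j-p_j'$ tends to the vertical. The same argument applies at the nearby points of $\cS$. So near $p$ the set $\cS$ is a graph over an interval of the $x_3$-axis with zero derivative.

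Now suppose that $p\in\cN$; it is an isolated neck point. By the first case, $\cS-\{p\}$ is, near $p$, a locally finite union of vertical segments that can end only at $p$. So near $p$ it lies on the vertical line through $p$. If the shift around this line is nonzero, then all nearby points of the line are singular, and we are done.

If the shift is zero, then $p$ is isolated in $\cS$. In a small solid cylinder about $p$, the components near $p$ are then bounded by closed almost horizontal curves. The bound on $b_1$ bounds the number of these curves on each component, and hence its area. This contradicts $p\in\cK$.
\end{proof}

\begin{lemma}\label{garage}
Suppose that all limit disks are horizontal. Let $\Omega=x_3^{-1}(I)$, where $I\subset\R$ is an open interval. If all points of $\Omega$ have finite type and $\Omega$ meets $\cK$, then case B of Theorem~\ref{main} holds in $\Omega$. Moreover, for large $n$, at most two components of $M_n$ meet a given compact subset of $\Omega$.
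\end{lemma}

\begin{proof}
By Lemma~\ref{column}, $\cK\cap\Omega$ is a locally finite union of vertical segments $l_i$ crossing $\Omega$, with shifts $d_i\in\{\pm2,\pm4\}$. The spirals reach all heights in $I$, so the limit is the horizontal foliation.

We claim that $d_i+d_j=0$ whenever $i\neq j$. Take a horizontal topological disk that meets $\cS$ in just one point of $l_i$ and one point of $l_j$. If $d_i+d_j\ne0$, then $M_n$ meets three short cylinders in boundedly many spirals: one about $l_i$, one about $l_j$, and one over the boundary of the disk. A tripod in the disk joining the three cylinders has an unbounded number of disjoint lifts to $M_n$. So $M_n$ contains the graph $K_{3,t}$ as a minor, with $t\to\infty$. This graph has genus at least $(t-2)/4$, which proves the claim. Hence there are at most two segments, and if there are two, they have the same $\mu$ and opposite handedness.

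Given $m$ neck points in $\Omega$, choose homologically nontrivial circles in $M_n$ shrinking to them, and cut $M_n$ along these circles. Consider a resulting component that is adjacent to one of the circles or meets a given compact subset of $\Omega$. By (F1) and the maximum principle, it cannot stay in a thin neighborhood of $\cS$. So it contains a sheet, which continues horizontally to one of the $2\mu$ spirals around $l_1$. These spirals are joined in pairs, so there are at most $\mu$ such components. By (F2), $m\le k+\mu-1$. Taking $m=0$ gives the last statement.
\end{proof}

\begin{lemma}\label{star}
Property $(*)$ always holds.
\end{lemma}

\begin{proof}
Let $p$ be a column point, and let $B\ni p$ be a ball in which the components of $M_n$ have bounded $b_1$. We claim that, for large $n$, at most two of these components meet some smaller ball $B'\ni p$.

Otherwise, along a subsequence, there are $r_n\to0$ such that three of them meet $\B(p,r_n)$, while some component of $M_n\cap\B(p,r_n)$ has area tending to infinity. Take the union of the three or four components of $M_n\cap B$ involved, and rescale it about $p$ by $1/r_n$. For the new sequence, all points have finite type and $\cK\ne\emptyset$. It is admissible and satisfies $(*)$. So Proposition~\ref{dich} and Lemma~\ref{garage} apply to it, and at most two of its components meet the unit ball. This contradiction proves the claim. In particular, $p$ has finite type.

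Now let $z$ be a point of a leaf $\Lambda$ with $p\in\overline\Lambda$, and choose $B$ with $z\notin\overline B$. If $z$ does not have finite type, then $b_1(M_n\cap\oB(z,r_n))\to\infty$ for some $r_n\to0$. By (F2), at least three components of $M_n-\oB(z,r_n)$ are adjacent to this ball. By (F1), each of them leaves a fixed neighborhood of $z$. As $z\notin\cK$, each contains points converging to a point of $\Lambda-\{z\}$. Lifting paths in $\Lambda-\{z\}$ shows that all three meet $B'$, contrary to the claim.
\end{proof}

For the rest of this section, assume that item~1 of Proposition~\ref{dich} holds.

\begin{lemma}\label{close}
Suppose that the components $M'_n$ contain a wild sequence converging to a point of a horizontal plane $P$. Let $\Delta_n\subset M'_n$ be disks converging smoothly to a disk $\Delta\subset P$, and let $z\in P$. Then there is a circle $c\subset P$ centered at $z$ such that, along a subsequence, $M'_n$ contains closed graphs over $c$ that meet $\Delta_n$ and converge to $c$.
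\end{lemma}

\begin{proof}
Let $G_n$ be barriers converging to $P-\{q\}$. Choose three disjoint thin annuli in $P-\{q\}$, centered at $z$ and each passing through $\Delta$. In a fixed solid shell over the $i$-th annulus, let $T_n^i$ be a component of $M'_n$ that meets $\Delta_n$.

By Lemma~\ref{barrier}(2), for some $i$ the local sequence $\{T^i_n\}$ has no wild point on the core circle $c$ of its annulus. It has no column point on $c$ either, since the spirals of Lemma~\ref{column} would cross $G_n$. So the components of $T_n^i$ in small balls centered on $c$ have uniformly bounded area.

By (F3), for large $n$ each such component close to $P$ is a union of graphs outside boundedly many arbitrarily small balls. Thus every sheet of $T^i_n$ close to $P$ can be continued around $c$ in both directions, with small detours. This continuation preserves the order by height.

If $\Delta_n$ does not return to itself after one turn, then in one of the two directions it moves toward $G_n$. Iterating gives infinitely many disjoint sheets between $\Delta_n$ and $G_n$. This is impossible, as $M_n$ has finite area. So the sheet closes up. A small change in the radius of $c$ avoids its finitely many holes.
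\end{proof}

\begin{proposition}\label{caseB}
If some local sequence has a column point, then case B of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
First observe that the horizontal plane $P$ through a column point $p$ of a local sequence contains no wild point of $\{M_n\}$. Indeed, by Lemma~\ref{column}, spirals of $M_n$ cross $P$ on all small cylinders about $p$. If $P$ contained a wild point, Lemmas~\ref{wall} and~\ref{close} would give closed curves of $M_n$ near $P$ on one of these cylinders. Such curves cannot coexist with the spirals.

In particular, $p$ is a column point of $\{M_n\}$, and it has finite type. Let $l$ be the maximal open vertical segment of column points through $p$, and let $\Omega=x_3^{-1}(x_3(l))$. By the observation and $(*)$, all points of $\Omega$ have finite type. So Lemma~\ref{garage} applies, and it remains to show that $l$ is a whole line.

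Suppose that $l$ ends at a point $z$. Then $z$ is wild, by Lemma~\ref{column}. Since $\cS\cap\Omega$ consists of at most two segments and finitely many points, the spirals around $l$ run along all of $l$ on all cylinders of radius less than some $r>0$. Let $M'_n$ be a component containing one of these spirals.

The point $z$ belongs to the set $\cK$ of $\{M'_n\}$. By the observation, it is not a column point of $\{M_n'\}$, so it is wild for $\{M'_n\}$. Take disks $\Delta_n$ on the spiral, at heights tending slowly to $x_3(z)$. Their continuation around $l$ does not close up, contrary to Lemma~\ref{close}.
\end{proof}

\section{The proof of Theorem~\ref{main}.}\label{proof}

We first finish the proof for admissible sequences. Proposition~\ref{dich} applies, by Lemma~\ref{star}.

Suppose that its item~2 holds. Then $\cK=\emptyset$, so $\cS=\cN$. If $\mu=1$, the convergence is smooth, by (F3). If $\mu=2$, cut $M_n$ along homologically nontrivial circles shrinking to $m\geq1$ neck points. By (F1), each adjacent component contains one of the two sheets over $Y$. So there are at most two such components, and their total genus is at least $2g$. Hence $k\ge2g+m-1$, and case A holds.

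Suppose that item~1 holds. By Proposition~\ref{caseB}, we may assume that no local sequence has a column point. Then $\cS=\cN$, and each plane $P\subset Y$ is a leaf or a wall. In either case there are disks $\Delta_n$, in components $M'_n$, converging to a disk in $P$. Case C follows from the next claim.

\begin{claim}
Along a subsequence, $\Delta_n$ extends to graphs converging smoothly to $P-Q$, where $Q$ has at most $4k+5$ points.
\end{claim}

\begin{proof}
Continue $\Delta_n$ smoothly along paths in $P$, using a diagonal subsequence. Suppose that continuation along some path first fails at $z$. There are two possibilities.
\begin{itemize}
\item The lifts of the path lead to a wild sequence converging to $z$. By Lemma~\ref{barrier}(2), this happens for at most two points $z$. By Lemma~\ref{close}, the monodromy around these points is trivial.
\item The lifts lead into components with bounded $b_1$, and hence bounded area, near $z$. By (F3), the sheet is single-valued on a punctured neighborhood of $z$, and it is joined to another sheet arbitrarily near $z$. We call $z$ a {\em puncture}.
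\end{itemize}
It follows that $\Delta_n$ extends to graphs $F_n$ converging to $P-Q$, where $Q$ consists of at most two points of the first kind and of isolated punctures.

For a puncture $z$, let $c_n(z)=F_n\cap\partial\B(z,r_n)$, where $r_n\to0$ slowly. Choose another sheet $F_n^z$ that is joined to $F_n$ inside this ball. It too extends over $P$ outside a closed countable set. We use two remarks.
\begin{enumerate}[(a)]
\item Among finitely many disjoint circles bounding holes of one sheet, all but at most $2k$ separate $M'_n$.
\item A separating circle on $\partial\B(z,r_n)$ is an essential cycle if some arc in the ball, disjoint from $W_n$, joins its two sides on the sphere. Indeed, the arc links the circle.
\end{enumerate}

If $F_n^z$ lies on the mean convex side of $F_n$, then a path from $F_n$ to $F^z_n$, pushed off $W_n$, is such an arc for $c_n(z)$. Suppose that $Q$ has at least $4k+6$ points. By (a), (b) and Lemma~\ref{barrier}(2), there are $2k+4$ punctures $z$ for which $c_n(z)$ separates and $F_n^z$ lies on the other side of $F_n$.

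These sheets $F_n^z$ are distinct, because the circles cut off disjoint parts of $M'_n$. Let $F^w_n$ be the one nearest to $F_n$. For each of the other $2k+3$ punctures $z$, the path from $F_n$ to $F_n^z$ links the circle $F^w_n\cap\partial\B(z,r_n)$. By (a) and (b), three of these circles are essential cycles. They lie on one sheet, which contradicts Lemma~\ref{barrier}(2).
\end{proof}

The theorem is now proved for admissible sequences, and in particular when $\cW=\emptyset$. The following proposition completes the proof.

\begin{proposition}
Every sequence as in Theorem~\ref{main} is admissible.
\end{proposition}

\begin{proof}
We begin with a criterion. Let $C$ be a component of a transverse intersection $M'_n\cap\overline B$, where $B$ is a small ball. Suppose that $2k+3$ of its boundary circles separate the two poles of $\partial B$.

The regions of $\partial B-\partial C$ lie alternately on the two sides of $C$. So between the poles we find, in order, regions $E_0,\dots,E_{k+1}$ that are not on the mean convex side. Choose a boundary circle $c_i$ between $E_{i-1}$ and $E_i$, and an arc $\alpha_i$ from $E_{i-1}$ to $E_i$ on their side of $C$. Then $c_i$ links $\alpha_j$ exactly when $i=j$.

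By (F2), some nonempty union $\gamma$ of the $c_i$ divides $M'_n$ into two parts. The component of $W_n\cap\overline B$ containing $C$ misses all the arcs, so $\gamma$ does not bound in it. Therefore it suffices to join each wild sequence by small paths to such components $C$ in shrinking balls.

Let $b_1(M_n(x_n,r_n))\to\infty$ with $r_n\to0$. Put $N=6k+10$, and let $\rho(y)$ be the infimum of the radii $r$ with $b_1(M_n(y,r))\ge N$. Starting at $x_n$, replace the current point $y$ by a point of $M_n(y,\rho(y)/\sqrt{r_n})$ at which $\rho<\rho(y)/2$, as long as there is one. The process stops at a point $y_n\in M_n(x_n,2\sqrt{r_n})$.

Rescale $M_n(y_n,\rho(y_n)/\sqrt{r_n})$ about $y_n$ by $1/\rho(y_n)$, and call the result $\Sigma_n$. This sequence has no wild points, so Theorem~\ref{main} holds for it. For a generic $r\in(2,3)$, the surface $C_n=\Sigma_n(\vec0,r)$ has $b_1(C_n)\ge N$. By (F2), at least $4k+10$ components of $\Sigma_n-C_n$ are adjacent to $C_n$. By (F1), each of them reaches $\partial\Sigma_n$.

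In case A, each of these components contains one of the at most two sheets over an unbounded component of $Y-\oB(3)$. So $Y$ has at least $2k+5$ ends. By Theorem~\ref{MPR}(4), at least $2k+3$ of them are annular. By Collin's theorem~\cite{Co}, these ends are asymptotic to parallel ends of planes or catenoids. So for a large generic $R$, the component $\Sigma_n(\vec0,R)$ satisfies the criterion.

In cases B and C, each of the components contains a sheet that is joined to $C_n$ within a fixed ball. This sheet continues over a horizontal plane outside $\oB(3)\cup\cK$, avoiding a discrete set of necks. In case B with one line, it reaches one of at most four spirals on a large cylinder. This is impossible, as there are more than four components.

In case B with two lines the shifts cancel, and in case C we have $\cK=\emptyset$. In both cases, each of our sheets meets a large generic sphere $\partial\B(R)$ in a closed curve close to a horizontal circle. Again $\Sigma_n(\vec0,R)$ satisfies the criterion. Since $R\rho(y_n)\to0$, the proof is complete.
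\end{proof}

\section{The proof of Theorem~\ref{examples}.}

We double compact pieces of a minimal surface. The gluing is a version of the connected sum construction of Mazzeo, Pacard and Pollack~\cite{MPP}, simplified by leaving the boundary free. For doublings with small mean curvature in another setting, see~\cite{Ma}.

Let $J=\Delta+|A|^2$ be the Jacobi operator. In the usual conformal coordinates on the catenoid and on the helicoid, $J=(\cosh s)^{-2}\cJ$, where
\[
\cJ=\partial_s^2+\partial_\theta^2+2\sech^2s .
\]
The indicial roots of $\cJ$ on $\R\times\mathbb S^1$ are the integers, and its only decaying solutions are combinations of $e^{\pm i\theta}\sech s$. Hence $\cJ$ has a bounded right inverse on the H\"older and Sobolev spaces of functions growing at most like $(\cosh s)^{3/2}$.

\begin{lemma}\label{glue}
Let $D$ be a compact connected planar domain in an embedded minimal surface. Suppose that $u\ge0$ solves $Ju=2$ near $D$ and has finitely many zeros in $D$. Let $p_1,\dots,p_m$, $m\geq1$, be some of its nondegenerate interior zeros. Then $D$ is a limit of connected $H$-surfaces of genus $m-1$, with $H>0$. These surfaces converge to $D$ smoothly with multiplicity two away from the $p_i$, and they have a shrinking catenoidal neck at each $p_i$.
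\end{lemma}

\begin{proof}
By the Runge property of $J$~\cite{La}, there are Jacobi fields on $D$ with prescribed $1$-jets at finitely many points. Adding a small one to $u$, we may assume that the $p_i$ are its only zeros. Also, $J$ has a right inverse whose values have zero $1$-jets at the $p_i$.

For small $H>0$, the implicit function theorem gives two normal graphs over $D$, of functions $\pm Hu+O(H^2)$ with zero $1$-jets at the $p_i$. They have constant mean curvature $H$, with mean curvature vectors pointing away from each other. They meet only at the $p_i$. Fix $H$. Near $p_i$, write them as graphs $b_\pm$ over the tangent plane. If $r$ is the distance to $p_i$ in this plane, then $b_\pm=O(r^2)$ and $b_+-b_-\ge cr^2$.

Replace these graphs, for $r\ge\ve$, by those of
\[
\pm\chi(r)\,\ve\operatorname{arccosh}(r/\ve)+\psi(r/\ve)\,b_\pm .
\]
Here $\chi$ is a fixed cutoff equal to $1$ near $0$, and $\psi$ is $0$ on $[0,2]$ and $1$ on $[3,\infty)$. Extend $r$ as a positive function on the rest of the resulting smooth surface. Its mean curvature is $H+O(\ve^2r^{-2}+\ve|\log\ve|)$. We use scale-invariant H\"older norms, with weight $r^{3/2}$ for normal variations and weight $r^{-1/2}$ for mean curvatures. The error then has norm $O(\ve^{1/2})$.

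The Jacobi operator has bounded right inverses in these norms on the catenoid, and on the two punctured graphs, where we subtract Jacobi fields to remove the $1$-jets. Split the right-hand side at $r=\ve^{1/2}$ and solve on each piece. Cut off the solutions logarithmically over $\ve^{1/2}\le r\le\ve^{1/4}$ and $\ve^{3/4}\le r\le\ve^{1/2}$, respectively. The resulting error has operator norm $o(1)$, so the glued surface has a right inverse bounded independently of $\ve$.

The nonlinear terms satisfy uniform quadratic estimates, because $|v|/r\le\|v\|r^{1/2}$. The contraction principle therefore gives a normal variation $v$ with mean curvature $H$ and $\|v\|\le C\ve^{1/2}$. In particular,
\[
|v|\le C\ve^{1/2}r^{3/2}\le C\ve^{1/4}(\ve+r^2).
\]
For $r\ge2\ve$ the two sheets are at distance at least $c(\ve+r^2)$. So the surface is embedded for small $\ve$. Finally, let $H\to0$, with $\ve\to0$ fast enough.
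\end{proof}

The same proof with no points $p_i$ gives two disjoint graphs. This yields the examples without necks mentioned in the Introduction.

\medskip
\noindent{\it Items 1 and 2.} Parameterize the helicoid by $(\sinh s\cos\theta,\sinh s\sin\theta,\theta)$. Direct computation gives
\[
J(\cosh^2s\sin^2\theta)=2,\qquad Jj_m=0\quad\text{for}\quad j_m=e^{ms}(m-\tanh s)\cos m\theta .
\]
With $t=e^{2s}$, we have $j_{2l}+j_{2l+2}=(2l+1)(1+t)t^l$ along $\theta=0$. So, given distinct $s_0,\dots,s_k$, some combination $j$ of the $j_{2l}$ satisfies
\[
j(s,0)=(1+t)\prod_i(t-e^{2s_i})^2 .
\]
On compact sets, $j(s,\theta)=j(s,0)+O(\sin^2\theta)$. Hence, on any compact disk $D$ and for small $\tau>0$, the function $u=\cosh^2s\sin^2\theta+\tau j$ is nonnegative. Its zeros are the points $(s_i,\theta)$ with $\theta\in\pi\mathbb Z$, and they are nondegenerate.

Apply Lemma~\ref{glue} at the points $(s_i,0)$, on an exhaustion by disks. Keeping the $s_i$ fixed gives item~1. For item~2, scale the helicoid by $\lambda\to0$ and choose $\lambda\sinh s_i=i+1$.

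\medskip
\noindent{\it Item 3.} We use the Riemann minimal examples with Weierstrass data
\[
g=z,\qquad dh=\frac{i\lambda\,dz}{\sqrt{z(z-\lambda)(1+\lambda z)}} .
\]
As $\lambda\to0$, they converge to a foliation by planes with two oppositely handed columns; see~\cite{CM5,MPRp}. On the sheets where $|z|$ is large, the horizontal coordinate converges, up to congruence, to $\xi=\sqrt{1+\lambda z}$. The columns are at $\xi=\pm1$. The other sheets are described in the same way with $-1/z$ in place of $z$. So the region $\lambda/R\le|z|\le R/\lambda$ covers any given ball if $R$ is large and $\lambda$ is small. Fix $R$.

With $z=e^{s+i\theta}$, the equation $JU=1$ becomes
\begin{equation}\label{eq}
\cJ U=\lambda^2\omega\cosh^2s,\qquad \omega=|1+\lambda z|^{-1}|1-\lambda/z|^{-1}.
\end{equation}
Choose distinct $a_0,\dots,a_k\in(0,R)$, independent of $R$, and set
\[
V_\pm(\zeta)=\tfrac12\bigl(\operatorname{Im}\sqrt{1+\zeta}\bigr)^2+\tau\operatorname{Re}f_\pm(\zeta),
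\]
where $f_+=\zeta^2\prod_i(1-\zeta/a_i)^2$ and $f_-=\zeta^2$. Then $\Delta V_\pm=1/(4|1+\zeta|)$. In the coordinate $\xi=\sqrt{1+\zeta}$, the $f_\pm$ are squares of real polynomials. So, for small $\tau>0$, the $V_\pm$ are nonnegative on $|\zeta|\le R$. Their only zeros are $0$ and, for $V_+$, the $a_i$, and these zeros are nondegenerate. Both functions have quadratic part $|\zeta|^2q(\arg\zeta)$ at $0$, where $q(\theta)=\frac18\sin^2\theta+\tau\cos2\theta>0$.

Put
\[
U_0=V_+(\lambda z)+V_-(-\lambda/z)+2\lambda^2q(\theta).
\]
Outside fixed neighborhoods of the points $\lambda z=a_i$, we have $U_0\ge c\lambda^2\cosh^2s$. The part of $U_0$ that is quadratic in $\lambda$ is $4\lambda^2q(\theta)\cosh^2s$, and $\cJ$ maps it to $\lambda^2\cosh^2s$. Using the equation for $V_\pm$ on the remaining terms gives
\[
|\cJ U_0-\lambda^2\omega\cosh^2s|\le C\lambda^3\omega\cosh s .
\]
The function $\omega$ is bounded in $L^{3/2}$ on unit pieces of the region. So the right inverse of $\cJ$ gives a continuous solution $U$ of~\eqref{eq} with
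\[
|U-U_0|\le C\lambda^3(\cosh s)^{3/2}\le C\lambda^3\cosh^2s .
\]

Near each $a_i$, in the coordinate $\zeta=\lambda z$, $U$ converges to $V_+$ in $C^2$ as $\lambda\to0$. We remove its $1$-jets at the $a_i$ by adding the Jacobi fields $(m-\tanh s)\operatorname{Re}(c_m\zeta^m)$, $2\le m\le2k+3$, with $c_m\to0$. This is possible because the polynomials $\sum c_m\zeta^m$ realize all $1$-jets at these points. The added fields are $o(\lambda^2\cosh^2s)$. So, for small $\lambda$, the corrected solution is nonnegative and vanishes only at the points $\lambda z=a_i$, where it is nondegenerate.

This solution lifts to the Riemann example, and it is smooth there by elliptic regularity. Apply Lemma~\ref{glue} to twice this function, at $k+1$ zeros lying over the $a_i$ on a sheet near height zero. Letting $R\to\infty$, with $\lambda\to0$ fast enough, gives item~3. In all three cases, small translations ensure that $\vec0\in M_n$. This completes the proof of Theorem~\ref{examples}.

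\begin{thebibliography}{99}\small
\bibitem{Al} W. K. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972).
\bibitem{CS} H. I. Choi and R. Schoen, The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature, Invent. Math. 81 (1985).
\bibitem{CM4} T. H. Colding and W. P. Minicozzi II, The space of embedded minimal surfaces of fixed genus in a 3-manifold IV, Ann. of Math. 160 (2004).
\bibitem{CY} T. H. Colding and W. P. Minicozzi II, The Calabi--Yau conjectures for embedded surfaces, Ann. of Math. 167 (2008).
\bibitem{CM5} T. H. Colding and W. P. Minicozzi II, The space of embedded minimal surfaces of fixed genus in a 3-manifold V, Ann. of Math. 181 (2015); arXiv:math/0509647.
\bibitem{Co} P. Collin, Topologie et courbure des surfaces minimales proprement plong\'ees de $\rth$, Ann. of Math. 145 (1997).
\bibitem{FC} D. Fischer-Colbrie, On complete minimal surfaces with finite Morse index in three manifolds, Invent. Math. 82 (1985).
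\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature, Comm. Pure Appl. Math. 33 (1980).
\bibitem{HM} D. Hoffman and W. H. Meeks III, The strong halfspace theorem for minimal surfaces, Invent. Math. 101 (1990).
\bibitem{Il} T. Ilmanen, Singularities of mean curvature flow of surfaces, preprint (1995).
\bibitem{La} P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, Comm. Pure Appl. Math. 9 (1956).
\bibitem{Ma} L. Mazurowski, CMC doublings of minimal surfaces via min-max, arXiv:2010.01094.
\bibitem{MPP} R. Mazzeo, F. Pacard and D. Pollack, Connected sums of constant mean curvature surfaces in Euclidean 3 space, J. Reine Angew. Math. 536 (2001).
\bibitem{Me} W. H. Meeks III, Regularity of the singular set in the Colding--Minicozzi lamination theorem, Duke Math. J. 123 (2004).
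\bibitem{MPRl} W. H. Meeks III, J. P\'erez and A. Ros, Limit leaves of an $H$ lamination are stable, J. Differential Geom. 84 (2010).
\bibitem{MPRp} W. H. Meeks III, J. P\'erez and A. Ros, Properly embedded minimal planar domains, Ann. of Math. 181 (2015).
\bibitem{MPRr} W. H. Meeks III, J. P\'erez and A. Ros, Local removable singularity theorems for minimal laminations, J. Differential Geom. 103 (2016).
\bibitem{MPRs} W. H. Meeks III, J. P\'erez and A. Ros, Structure theorems for singular minimal laminations, J. Reine Angew. Math. 763 (2020); arXiv:1602.03197.
\bibitem{MPRc} W. H. Meeks III, J. P\'erez and A. Ros, The embedded Calabi--Yau conjecture for finite genus, Duke Math. J. 170 (2021); arXiv:1806.03104.
\bibitem{MTc} W. H. Meeks III and G. Tinaglia, Chord arc properties for constant mean curvature disks, Geom. Topol. 22 (2018).
\bibitem{MTt} W. H. Meeks III and G. Tinaglia, Triply periodic constant mean curvature surfaces, Adv. Math. 335 (2018).
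\bibitem{MT} W. H. Meeks III and G. Tinaglia, Limit lamination theorems for $H$-surfaces, J. Reine Angew. Math. 748 (2019); arXiv:1510.07549.
\bibitem{MTd} W. H. Meeks III and G. Tinaglia, Limit lamination theorem for $H$-disks, Invent. Math. 226 (2021).
\bibitem{MY} W. H. Meeks III and S.-T. Yau, The existence of embedded minimal surfaces and the problem of uniqueness, Math. Z. 179 (1982).
\bibitem{Ne} R. W. Neel, A martingale approach to minimal surfaces, J. Funct. Anal. 256 (2009).
\bibitem{Sc} R. Schoen, Estimates for stable minimal surfaces in three dimensional manifolds, Ann. of Math. Stud. 103 (1983).
\bibitem{Wh} B. White, Curvature estimates and compactness theorems in 3-manifolds for surfaces that are stationary for parametric elliptic functionals, Invent. Math. 88 (1987).
\bibitem{Wh2} B. White, Controlling area blow-up in minimal or bounded mean curvature varieties, J. Differential Geom. 102 (2016).
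\end{thebibliography}

\end{document}
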